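\documentclass[12pt]{article}

\title{Two Transpositions and the Stationary Measure of the 2-type TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\seq}[1]{\text{\tt #1}}

\begin{document}

\maketitle

\begin{abstract}
  Angel showed that the stationary measure of the totally asymmetric
  exclusion process with second class particles is obtained by collapsing
  two independent random sets. We derive this from two symmetries:
  transposing a pair of neighbouring sites in both sets, and transposing
  them in just one. The proof needs no enumeration, no matrices and no
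  auxiliary Markov chain, and applies directly to both $\Z_N$ and $\Z$.
\end{abstract}

\section{Introduction}

A state of the 2-type totally asymmetric simple exclusion process (TASEP)
assigns to each site of the cycle $\Z_N$, or of $\Z$, one of three ordered
symbols
\[
\seq{0}<\seq{*}<\seq{1}.
\]
Each edge $(i,i+1)$ has its own Poisson clock of rate 1, and when the clock
rings the two symbols on the edge are put in non-decreasing order. The
possible moves are thus $\seq{10}\to\seq{01}$, $\seq{1*}\to\seq{*1}$ and
$\seq{*0}\to\seq{0*}$. As in \cite{angel} we call \seq{1} a particle,
\seq{0} an anti-particle and \seq{*} an empty site. In the more common
terminology they are a first class particle, a hole and a second class
particle respectively.

Taken alone, the particles perform the ordinary TASEP, which preserves
uniform measures on $\Z_N$ and Bernoulli product measures on $\Z$ (see
\cite{liggett99}). The same holds for the anti-particles, with left and
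right exchanged. Their joint stationary law is less obvious. Angel
\cite{angel} discovered that it can be sampled by choosing the two sets of
positions independently, and then pushing particles to the left until no
site is shared.

\medskip

Several proofs of this theorem are known. Angel counts the pairs of sets
that lead to a given state, and verifies the balance equations by means of
a bijection with binary trees. A second route starts from the matrix
product solution of Derrida, Janowsky, Lebowitz and Speer \cite{DJLS}, and
then shows that the matrix products count these pairs; see
\cite[Lemma~2.3]{FFK} and \cite[Section~2]{EFM}. Ferrari and Martin
\cite{FM} construct a Markov chain on the pairs, prove that it preserves
the uniform measure, and prove that it projects to the TASEP. Duchi and
Schaeffer \cite{DS} use a related chain. Aggarwal, Nicoletti and Petrov
\cite{ANP} obtain stationarity from the Yang--Baxter equation. Several of
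these methods also handle more types of particles.

Our purpose is to give a simpler proof. We never compute the probability of
a state, and we put no dynamics on the pairs of sets. We show instead, using
only the exchangeability of the two sets, that the contribution of each edge
to the balance equation is a difference of two terms, one for each of its
endpoints. The sum over the edges then telescopes.

Some of the ingredients have appeared before. Telescoping over the edges is
the cancellation mechanism of the matrix method \cite{DEHP,DJLS}. The sites
that we call charged are the level steps of the queue length path in
\cite[Section~2.3]{EFM}. The transposition in Lemma~\ref{lem:one} occurs in
the chain of \cite{FM}, as a move that leaves the projected state unchanged.
What appears to be new is the pair of expectation identities in
Lemmas~\ref{lem:both} and \ref{lem:one}, and the fact that stationarity
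follows from these alone.

\section{Definitions and Results}

\begin{defn}[\cite{angel}]
Let $S,T$ be sets of sites, with $|S|+|T|\le N$ in the case of $\Z_N$. Put
an anti-particle on every site of $T$. Then release one particle from every
site of $S$, one after another. Each particle stops at the first unoccupied
site at or to the left of its starting point. (On $\Z$, a particle that
never stops is discarded.) The resulting state $C(S,T)$ is the
{\em collapse} of $S,T$.
\end{defn}

As observed in \cite{angel}, the order of release does not matter, because
\begin{equation}\label{eq:empty}
\text{$j$ stays empty}\iff
|I\cap S|+|I\cap T|<|I|\ \text{ for all intervals } I=[j,k].
\end{equation}
We recall the reason. If $j$ stays empty then no particle passes it, so
everything that starts in $I$ ends in $I\setminus\{j\}$. Conversely,
consider a moment when $j$ is occupied, and let $k+1$ be the first empty
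site to its right. Then $I=[j,k]$ is full and all its occupants started in
$I$, so the inequality fails. (If there is no such empty site, take $I$ to
be the whole cycle, or on $\Z$ take $k$ beyond all the starting points used
so far.)

These are the two theorems of \cite{angel} that we prove.

\begin{thm}\label{thm:cycle}
Let $a+b\le N$, and let $S,T$ be independent uniformly random subsets of
$\Z_N$ with $|S|=a$ and $|T|=b$. Then the law of $C(S,T)$ is the unique
stationary measure of the TASEP with $a$ particles and $b$ anti-particles.
\end{thm}

On $\Z$ a non-decreasing state never changes. We call the point masses on
non-constant non-decreasing states {\em trivial}. A {\em Bernoulli set} of
density $p$ contains each site independently with probability $p$.

\begin{thm}\label{thm:line}
The non-trivial extremal stationary measures of the TASEP on $\Z$ are
exactly the laws of $C(S,T)$, where $S,T$ are independent Bernoulli sets of
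densities $p,q\in[0,1]$.
\end{thm}

Section~\ref{sec:swap} treats a single edge, on the cycle and on the line
together. We sum over the edges of $\Z_N$ in Section~\ref{sec:cycle}, and
over those of $\Z$ in Section~\ref{sec:line}. No outside result is needed
for Theorem~\ref{thm:cycle}. For Theorem~\ref{thm:line} we prove
stationarity directly, and then quote, as \cite{angel} does, the earlier
classification of the extremal measures by their marginals.
Section~\ref{sec:open} raises two questions.

\section{Charges and transpositions}\label{sec:swap}

Let $S,T$ be random as in either theorem, and put $X=C(S,T)$. Define the
{\em charge} of a site $j$ by
\[
w_j=\ind_{j\in S}-\ind_{j\in T}.
\]
A site is {\em neutral} if $w_j=0$, that is, if it lies in both sets or in
neither. Otherwise it is {\em charged}.

Fix an edge $(i,i+1)$. Let $\sigma_i x$ be the state $x$ with this edge
sorted, and let
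\[
D=w_i-w_{i+1}.
\]
Write $\tau$ for the transposition of $i$ and $i+1$, acting on sets and on
states. All that we use about the law of $(S,T)$ is that it is also the law
of $(\tau S,\tau T)$ and of $(\tau S,T)$. Each of these symmetries gives one
lemma. Throughout, $f$ is a bounded measurable function on states.

\begin{lemma}\label{lem:both}
$\E[D\,f(\sigma_i X)]=0$.
\end{lemma}

\begin{proof}
Release the particles of $S\setminus T$ first. They stay where they are,
and all of $S\cup T$ is now occupied. The remaining particles start in
$S\cap T$ and stop outside $S\cup T$. So the rest of the procedure involves
only the neutral sites, and depends on their positions only through their
(cyclic or linear) order. If $D\ne0$ then at most one of $i,i+1$ is neutral,
so $\tau$ preserves this order, and
\[
C(\tau S,\tau T)=\tau\, C(S,T).
\]
(For infinite $S$, apply this to $S\cap[-n,n]$ and let $n\to\infty$.) Now
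$\sigma_i\tau=\sigma_i$, and applying $\tau$ to both sets turns $D$ into
$-D$. It therefore changes the sign of $D\,f(\sigma_i X)$.
\end{proof}

\begin{lemma}\label{lem:one}
$\E[D\mid X]=1$ on the event $\{X_i>X_{i+1}\}$.
\end{lemma}

\begin{proof}
Suppose $X_iX_{i+1}=\seq{1*}$. Then $i+1$ lies in neither set and no
particle passed it, so the particle at $i$ was released at $i$. Hence
$w_i=1$, $w_{i+1}=0$ and $D=1$.

The other possibility is $X_i>X_{i+1}=\seq{0}$, which says that $i\notin T$
and $i+1\in T$. In this case
\[
D-1=\ind_{i\in S}-\ind_{i+1\in S}.
\]
A particle released at the occupied site $i+1$ behaves as if it were
released at $i$. So applying $\tau$ to $S$ alone leaves $X$ unchanged, while
it changes the sign of $D-1$.
\end{proof}

\begin{coro}\label{cor:edge}
$\E[f(\sigma_i X)-f(X)]=\E[(w_{i+1}-w_i)f(X)]$.
\end{coro}

\begin{proof}
The difference $f(\sigma_i X)-f(X)$ is a function of $X$ that vanishes
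unless $X_i>X_{i+1}$. By Lemma~\ref{lem:one} and then Lemma~\ref{lem:both},
\[
\E[f(\sigma_i X)-f(X)]
=\E\big[D\,\big(f(\sigma_i X)-f(X)\big)\big]
=-\E[D\,f(X)].\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:cycle}}\label{sec:cycle}

The generator of the TASEP is $Lf(x)=\sum_i\big(f(\sigma_i x)-f(x)\big)$.
By Corollary~\ref{cor:edge}, for every $f$,
\[
\E[Lf(X)]=\E\Big[f(X)\sum_{i\in\Z_N}(w_{i+1}-w_i)\Big]=0.
\]
Thus the law of $X$ is stationary.

Uniqueness is the familiar irreducibility of the chain, which can also be
seen as follows. Every state with $a$ particles and $b$ anti-particles is
the collapse of two disjoint sets, so it has positive stationary probability
and is recurrent. Hence every move can be undone by further moves. Any two
neighbouring symbols can therefore be exchanged, and all these states
communicate. \qed

\section{The infinite setting}\label{sec:line}

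\begin{lemma}\label{lem:line}
If $S,T\subset\Z$ are independent Bernoulli sets, then the law of
$X=C(S,T)$ is stationary.
\end{lemma}

\begin{proof}
It suffices to show that $\E[Lf(X)]=0$ whenever $f$ depends on finitely many
sites \cite[Theorem~B7]{liggett99}. Say that these lie in $(-m,m)$. For each
$n\ge m$, summing Corollary~\ref{cor:edge} over $-n\le i<n$ gives
\[
\E[Lf(X)]=\E[(w_n-w_{-n})f(X)].
\]
The variables $w_n-w_{-n}$ are i.i.d., bounded and centred. Average the
identity over $m\le n\le M$ and let $M\to\infty$. By the law of large
numbers the right side tends to $0$.
\end{proof}

It remains to locate these measures in the list of extremal ones. We quote
two results, neither of which describes the joint law of the two types.

\begin{itemize}
\item[(A)] (Liggett \cite{liggett76}.) Every translation invariant
stationary measure of the ordinary TASEP on $\Z$ is a mixture of laws of
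Bernoulli sets.

\item[(B)] (Liggett \cite{liggett76}, Ferrari, Kipnis and Saada \cite{FKS},
Speer \cite{speer}; see the summary in \cite[Section~1]{FM}.) For $r,q\ge0$
with $r+q\le1$, the 2-type TASEP has exactly one translation invariant
stationary measure $\mu_{r,q}$ under which the particles form a Bernoulli
set of density $r$ and the anti-particles form a Bernoulli set of density
$q$. The measures $\mu_{r,q}$ are precisely the non-trivial extremal
stationary measures.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
The law of $X$ is stationary by Lemma~\ref{lem:line}. It is also invariant
and ergodic under translations, since $X$ is a factor of an i.i.d.\
sequence. The anti-particles form the Bernoulli set $T$. The set of
particles is ergodic and its law is stationary for the ordinary TASEP, so by
(A) it too is a Bernoulli set.

To find its density, consider the random walk with steps
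$\ind_{j\in S}+\ind_{j\in T}-1$, $j\ge0$. It steps up with probability
$u=pq$ and down with probability $d=(1-p)(1-q)$. By \eqref{eq:empty}, the
origin is empty exactly when the first step is down and the walk never
returns to $0$. By the gambler's ruin formula this has probability
$d(1-u/d)=1-p-q$ if $d>u$, and probability $0$ otherwise. The particles thus
have density $r=\min(p,1-q)$.

By (B) the law of $X$ is $\mu_{r,q}$, and every $\mu_{r,q}$ is obtained in
this way by taking $p=r$.
\end{proof}

\section{Open problems}\label{sec:open}

Ferrari and Martin \cite{FM} describe the stationary measure for $n$ types
of particles in terms of $n$ independent sets. Is there a direct proof of
their theorem, without induction on $n$, that uses only transpositions of
two neighbouring sites in some of these sets?

When jumps in both directions are allowed, Martin \cite{martin} replaces the
collapse by a random procedure in which a particle may pass over empty
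sites. The proof of Lemma~\ref{lem:one} relies on this being impossible.
What symmetry should take its place?

\end{document}
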